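\documentclass[11pt,a4paper,reqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tth}{\mathtt h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{\bf A short proof of the bifurcation of\\
gravity-capillary Stokes waves with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Barbieri, Berti, Maspero and Mazzucchelli proved that periodic traveling
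water waves with constant vorticity bifurcate from every linear speed,
whatever the physical parameters. At resonant speeds they obtained
multiplicity results for prescribed speed and for prescribed momentum.
We prove these theorems without min-max arguments, using the implicit
function theorem and a version of Rolle's theorem with an analytic
parameter. The proof also shows that the waves can be chosen symmetric
and lying on analytic curves.

\section{Introduction and main results}

Stokes waves are spatially periodic surface waves which travel without
changing shape. We study them for a two-dimensional perfect fluid with
gravity $g>0$, surface tension $\kappa\ge0$, constant vorticity
$\gamma\in\R$ and depth $\tth\in(0,+\infty]$. After scaling the period to
$2\pi$, the fluid domain is
\[
\{(x,y)\in\T\times\R \,:\, -\tth<y<\eta(t,x)\}\,,\qquad \T:=\R/2\pi\Z\,.
\]
Our aim is a simpler proof of the bifurcation theorems of
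Barbieri--Berti--Maspero--Mazzucchelli \cite{BBMM}, which hold with no
restriction on these parameters.

When a single wave number travels at the bifurcation speed, the
Crandall--Rabinowitz theorem \cite{CR} applies, see Wahl\'en \cite{W06}
and Martin \cite{M}. The difficulty lies in the resonant case, where two
wave numbers share that speed. For irrotational fluids this case was
studied by Reeder--Shinbrot \cite{RS} and Toland--Jones \cite{TJ}, and
variationally by Craig--Nicholls \cite{CN}. For constant vorticity,
Martin--Matioc \cite{MM} found secondary bifurcations near the $1:2$
resonance. Among recent works, Creedon \cite{Cr} treats all $1:n$
resonances of the Kawahara equation, and Barbieri--Berti--Mazzucchelli
\cite{BBM} treat three-dimensional resonant waves. More history can be
found in \cite{HMPS}.

The proof in \cite{BBMM} starts with a symplectic diagonalization and a
Lyapunov--Schmidt reduction to four dimensions. Waves of given speed are
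then found, following Rabinowitz \cite{R}, by two mountain pass
constructions, which need a deformation argument and a Conley isolating
block. Waves of given momentum need a second reduction, to a
three-dimensional sphere. Here both results come from one function on the
interval $[0,\pi]$, whose values at the two endpoints are equal.

\medskip\noindent
{\bf The water waves equations.}
Write the velocity as $(-\gamma y,0)+\nabla\Phi$, with $\Phi$ harmonic and
$\Phi_y\to0$ as $y\to-\tth$. Let $\psi$ be the trace of $\Phi$ on the
surface and let $G(\eta)\psi:=(\Phi_y-\eta_x\Phi_x)|_{y=\eta}$ be the
Dirichlet--Neumann operator. By \cite{Z,CS,CIP,W07}, the pair
$u=(\eta,\psi)$ evolves according to
\begin{equation}\label{WW}
\eta_t=\nabla_\psi H\,,\qquad
\psi_t=-\nabla_\eta H+\gamma\pa_x^{-1}\nabla_\psi H\,,
\end{equation}
where $\pa_x^{-1}$ is the primitive with zero mean and
\[
H(u):=\int_\T \Big(\frac12\psi\,G(\eta)\psi+\frac g2\eta^2
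+\kappa\big(\sqrt{1+\eta_x^2}-1\big)
-\frac\gamma2\psi_x\eta^2+\frac{\gamma^2}6\eta^3\Big)dx\,.
\]
Gradients refer to the scalar product $\la u,v\ra:=\int_\T u\cdot v\,dx$.
Explicitly,
\begin{equation}\label{grad}
\begin{aligned}
\nabla_\eta H&=g\eta+\frac{\psi_x^2}2
-\frac{(G(\eta)\psi+\eta_x\psi_x)^2}{2(1+\eta_x^2)}
-\kappa\Big(\frac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x
-\gamma\eta\psi_x+\frac{\gamma^2}2\eta^2\,,\\
\nabla_\psi H&=G(\eta)\psi+\gamma\eta\eta_x\,.
\end{aligned}
\end{equation}

\noindent
{\bf Traveling waves.}
Let $\bar\eta$ be the mean of $\eta$. A function $u(x-ct)$ solves
\eqref{WW} if and only if
\begin{equation}\label{F}
F(c,u):=\nabla H(u)+cBu=0\,,\qquad
Bu:=\big(\gamma(\eta-\bar\eta)-\psi_x\,,\ \eta_x\big)\,.
\end{equation}
The operator $B$ is symmetric, and its quadratic form is the
\emph{momentum}
\[
I(u):=\frac12\la Bu,u\ra=\int_\T\eta_x\zeta\,dx\,,\qquad
\zeta:=\psi-\frac\gamma2\pa_x^{-1}(\eta-\bar\eta)\,.
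\]

\noindent
{\bf Symmetries.}
Both $H$ and $I$ are invariant under the orthogonal maps
\[
(\tau_\alpha u)(x):=u(x-\alpha)\,,\qquad
(\mathscr Su)(x):=(\eta(-x),-\psi(-x))\,,
\]
so $F(c,\cdot)$ commutes with them. We call $u$ \emph{symmetric} if
$\mathscr Su=u$. Two waves are \emph{geometrically distinct} if they lie
on different orbits of the group generated by these maps.

\medskip\noindent
{\bf Functional setting.}
As in \cite{BBMM}, fix $\sigma>0$ and $s\ge7/2$ with
$s+\frac12\in\mathbb N$. Let $H^{\sigma,s}$ be the Hilbert space of real
functions $\sum f_ke^{ikx}$ with
$\sum|f_k|^2\max(1,|k|)^{2s}e^{2\sigma|k|}<\infty$, and let
$H^{\sigma,s}_0$ consist of those with zero mean. Set
\[
X:=H^{\sigma,s}\times H^{\sigma,s}_0\,,\qquad
Y:=H^{\sigma,s-\nu}\times H^{\sigma,s-1}_0\,,
\]
where $\nu:=2$ if $\kappa>0$ and $\nu:=1$ if $\kappa=0$. The map
\begin{equation}\label{DN}
H^{\sigma,s}\ni\eta\mapsto G(\eta)\in
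\mathcal L(H^{\sigma,s},H^{\sigma,s-1})
\quad\text{is analytic near }\eta=0\,.
\end{equation}
For $\tth=+\infty$ this is \cite[Theorem 1.2]{BMV}. For $\tth<+\infty$ the
standard proof is recalled in Appendix \ref{app}. Since $H^{\sigma,s-1}$
is an algebra, \eqref{grad} shows that $\nabla H$ is analytic from a
neighborhood of $0$ in $X$ to $Y$.

The results of \cite{BBMM} are written in the variables $(\eta,\zeta)$.
The change $(\eta,\psi)\mapsto(\eta,\zeta)$ is a linear automorphism of
$X$ commuting with $\tau_\alpha$ and $\mathscr S$, and in either set of
variables the Stokes waves are the critical points of $H+cI$. The two
formulations are therefore equivalent.

\medskip\noindent
{\bf Main results.}
For $j\in\Z\setminus\{0\}$ put $T_j:=\tanh(\tth j)$, understood as
$\sign(j)$ if $\tth=+\infty$, and
\begin{equation}\label{Omega}
\Omega_j:=\frac\gamma2T_j+
\sqrt{(g+\kappa j^2)jT_j+\frac{\gamma^2}4T_j^2}\ >0\,.
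\end{equation}
Throughout the paper
\[
(g,\tth,\kappa,\gamma)\in(0,+\infty)\times(0,+\infty]\times[0,+\infty)
\times\R\qquad\text{and}\qquad j_*\in\Z\setminus\{0\}
\]
are arbitrary, and we write
\[
c_*:=\Omega_{j_*}/j_*\,,\qquad L:=d_uF(c_*,0):X\to Y\,,\qquad
\chi:=-\sign(j_*)=-\sign(c_*)\,.
\]
The following three statements are Theorems 1.1, 1.3 and 1.4 of
\cite{BBMM}.

\begin{theorem}\label{thm:exist}
Every neighborhood of $(c_*,0)$ in $\R\times X$ contains solutions of
$F(c,u)=0$ with $u\ne0$.
\end{theorem}

\begin{theorem}\label{thm:speed}
{\bf (Prescribed speed)}
If $\dim\ker L=4$, at least one of the following holds.
\begin{itemize}
\item[(i)] The solution $u=0$ of $F(c_*,u)=0$ is not isolated in $X$.
\item[(ii)] For every $c\ne c_*$ in a one-sided neighborhood of $c_*$,
there are two geometrically distinct nonzero solutions of $F(c,u)=0$ in
$X$, and they tend to $0$ as $c\to c_*$.
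\item[(iii)] For every $c\ne c_*$ in a neighborhood of $c_*$, there is a
nonzero solution of $F(c,u)=0$ in $X$, and it tends to $0$ as $c\to c_*$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:mom}
{\bf (Prescribed momentum)}
If $\dim\ker L=4$, then for every sufficiently small $a$ with
$\sign(a)=-\sign(j_*)$ there are two solutions $(c,u)\in\R\times X$ of
$F(c,u)=0$, $I(u)=a$, whose profiles $u$ are geometrically distinct. Both
solutions tend to $(c_*,0)$ as $a\to0$.
\end{theorem}

We deduce all three from a more precise result. Put $G_k:=kT_k$ and define
the set of resonant wave numbers
\begin{equation}\label{K}
K:=\big\{k\in\Z,\ k\ge1\,:\,(g+\gamma c_*+\kappa k^2)\,G_k=c_*^2k^2\big\}\,.
\end{equation}
By Lemma \ref{lem:L} below, $K$ has one or two elements and
$\dim\ker L=2\,\#K$. Let $n:=\max K$. By a \emph{branch} we mean a real
analytic curve $\e\mapsto(c(\e),u(\e))\in\R\times X$ of symmetric
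solutions of \eqref{F}, defined near $\e=0$ and equal to $(c_*,0)$ at
$\e=0$.

\begin{theorem}\label{thm:main}
{\bf (Analytic branches)}
\begin{itemize}
\item[(a)] There is a branch $(c_1,u_1)$ of $2\pi/n$-periodic waves with
$I(u_1(\e))=\chi\e^2$.
\item[(b)] If $K=\{m,n\}$ with $m<n$, there are an integer $q\ge1$ and a
branch $(c_2,u_2)$ with $I(u_2(\e))=\chi\e^{2q}$, such that $u_2(\e)$ is
not $2\pi/n$-periodic for $\e\ne0$.
\end{itemize}
\end{theorem}

The idea for (b) is as follows. On symmetric functions the kernel of $L$
is a plane, so at fixed momentum the problem reduces to finding critical
points of the energy on a circle. The wave $u_1$ appears on this circle
\emph{twice}, at antipodal points: once with a crest at $x=0$ and once
with a trough. These two copies are translates of each other, so they have
the same energy. Rolle's theorem gives a critical point strictly between
them, and this is $u_2$. By analyticity it can be followed along a curve,
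on which the speed is either constant or strictly monotone for small
$\e>0$. This gives the alternatives of Theorem \ref{thm:speed}.

Several ingredients are classical. Part (a) is the rescaling argument of
\cite{CR} on functions of shorter period, a device familiar from
\cite{TJ,MM}. Reducing a variational bifurcation problem to a small sphere
in the kernel goes back to B\"ohme \cite{B}, Marino \cite{Ma}, Weinstein
\cite{We} and Moser \cite{Mo}, and is used for water waves in
\cite{CN,BBMM}. The use of analyticity to obtain curves of solutions in
such problems is also due to B\"ohme \cite{B}, see \cite{BT} for analytic
bifurcation theory in general. The contribution of this paper is the
half-circle argument, and the observation that it yields all three
theorems of \cite{BBMM} at once. No result of \cite{BBMM} is used.

\begin{remark}\label{rem:reg}
{\bf (Regularity in the speed and in the momentum)}
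Remark 1.5 of \cite{BBMM} points out that the waves constructed there
might depend irregularly on $c$ or on $a$. The waves that we obtain in
Theorem \ref{thm:speed} (ii)--(iii) are, on each side of $c_*$, analytic
functions of a fractional power of $|c-c_*|$. Those of Theorem
\ref{thm:mom} are analytic functions of a fractional power of $|a|$.
\end{remark}

Section \ref{sec:lin} contains the linear analysis. Section \ref{sec:red}
constructs the first branch and the energy on the half-circle. Section
\ref{sec:res} constructs the second branch and proves Theorems
\ref{thm:speed} and \ref{thm:mom}.

\section{The linearized operator}\label{sec:lin}

By \eqref{grad} and \eqref{F}, $L$ is the symmetric operator
\[
L=A+c_*B\,,\qquad A:=\diag\big(g-\kappa\pa_x^2\,,\ G(0)\big)\,,
\]
where $G(0)$ multiplies the $k$-th Fourier mode by $G_k>0$. Thus
$L(1,0)=(g,0)$, and for $k\ge1$ the operator $L$ acts on the plane
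$P_k:=\{(\alpha\cos kx,\beta\sin kx):\alpha,\beta\in\R\}$ by the matrix
\[
L_k=\begin{pmatrix} g+\gamma c_*+\kappa k^2&-c_*k\\ -c_*k&G_k\end{pmatrix}.
\]
This matrix has rank one if $k\in K$ and is invertible otherwise. The
planes $P_k$ are mutually orthogonal and are also invariant under $B$.

For an integer $p\ge1$, let $X_p\subset X$ and $Y_p\subset Y$ be the
subspaces of symmetric, $2\pi/p$-periodic functions. Each is the closed
span of $(1,0)$ and of the planes $P_k$ with $p\mid k$. By the symmetries,
$F(c,\cdot)$ maps a neighborhood of $0$ in $X_p$ into $Y_p$.

\begin{lemma}\label{lem:L}
{\bf (Kernel and range)}
\begin{itemize}
\item[(i)] $|j_*|\in K$, $\#K\le2$ and $\dim\ker L=2\,\#K$.
\item[(ii)] $\chi I(v)>0$ for every nonzero $v\in\ker L$.
\item[(iii)] $L:X_p\to Y_p$ is a Fredholm operator of index zero.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{Omega},
$\Omega_j^2=\gamma T_j\Omega_j+(g+\kappa j^2)jT_j$. Substituting
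$\Omega_{j_*}=c_*j_*$ gives $|j_*|\in K$. Next, the equation in \eqref{K}
reads $g+\gamma c_*+\kappa k^2=c_*^2\,k^2/G_k$. Its left side is an affine
function of $k^2$. Its right side is a strictly concave function of $k^2$,
because $k^2/G_k$ equals $\sqrt{k^2}$ in infinite depth and
\[
k\coth(\tth k)=\frac1\tth+\frac2\tth\sum_{l\ge1}
\frac{k^2}{k^2+(\pi l/\tth)^2}
\]
in finite depth. Hence $\#K\le2$. Finally, $X$ is the orthogonal sum of
$\R(1,0)$, the planes $P_k$ and their translates $\tau_{\pi/(2k)}P_k$.
Since $L$ commutes with translations, $\dim\ker L=2\,\#K$.

(ii) If $Lv=0$ and $v\ne0$, then $-2c_*I(v)=\la Av,v\ra>0$.

(iii) In the natural orthonormal bases of $P_k\subset X$ and
$P_k\subset Y$, the matrix of $L$ is $\diag(k^{-\nu},k^{-1})L_k$. As
$k\to\infty$ it converges to
\[
\begin{pmatrix}\kappa&0\\-c_*&1\end{pmatrix}\quad\text{if }\kappa>0\,,
\qquad
\begin{pmatrix}0&-c_*\\-c_*&1\end{pmatrix}\quad\text{if }\kappa=0\,.
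\]
Both limits are invertible. So $L$ is an isomorphism on the closed span of
the planes with $k$ large, and it is a square matrix on the remaining
modes.
\end{proof}

The next lemma justifies both of our applications of the implicit function
theorem.

\begin{lemma}\label{lem:iso}
If $v_1,\dots,v_d$ is a basis of $X_p\cap\ker L$, then
\[
(z,\lambda)\mapsto\Big(Lz+\sum_{i=1}^d\lambda_iBv_i\,,\
\la Bv_1,z\ra,\dots,\la Bv_d,z\ra\Big)
\]
is an isomorphism from $X_p\times\R^d$ onto $Y_p\times\R^d$.
\end{lemma}

\begin{proof}
This map differs from $(z,\lambda)\mapsto(Lz,0)$ by an operator of finite
rank. It is therefore Fredholm of index zero, and it suffices to prove
that it is injective. Let $(z,\lambda)$ be in its kernel and put
$v:=\sum\lambda_iv_i$. Pairing $Lz+Bv=0$ with $v\in\ker L$ gives $I(v)=0$,
so $v=0$ by Lemma \ref{lem:L} (ii). Hence $\lambda=0$ and
$z\in X_p\cap\ker L$. The conditions $\la Bv_i,z\ra=0$ now give $I(z)=0$,
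so $z=0$.
\end{proof}

By Lemma \ref{lem:L} (ii), for each $k\in K$ we can fix
$e_k\in P_k\cap\ker L$ with $I(e_k)=\chi$.

\section{Variational reduction}\label{sec:red}

We look for solutions of the form $u=rz$, with $r\in\R$ small and
$I(z)=\chi$. Since $\nabla H(0)=0$, the map
\[
N(r,c,z):=r^{-1}F(c,rz)
\]
extends analytically to $r=0$, with $N(0,c,z)=Lz+(c-c_*)Bz$. We use the
analytic implicit function theorem in Banach spaces, see
\cite[Section 4.5]{BT}.

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and of Theorem
\ref{thm:exist}]
Since $n=\max K$, the space $X_n\cap\ker L$ is spanned by $e_n$. Consider
the system
\begin{equation}\label{sys1}
N(r,c,z)=0\,,\qquad I(z)=\chi\,,
\end{equation}
for $(z,c)\in X_n\times\R$. At $r=0$ it has the solution $(e_n,c_*)$. Its
linearization there is the isomorphism of Lemma \ref{lem:iso} with $p=n$
and $v_1=e_n$. Thus \eqref{sys1} has an analytic solution
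$(z_1(r),c_1(r))$ with $z_1(0)=e_n$ and $c_1(0)=c_*$. Set
$u_1(r):=rz_1(r)$. Then $(c_1,u_1)$ is a branch and $I(u_1(r))=\chi r^2$.
In particular $u_1(r)\ne0$ for $r\ne0$.
\end{proof}

From now on $K=\{m,n\}$ with $m<n$. For every $\theta\in\R$ the vectors
\[
v_\theta:=\cos\theta\,e_n+\sin\theta\,e_m\,,\qquad
v'_\theta:=-\sin\theta\,e_n+\cos\theta\,e_m
\]
form a basis of $X_1\cap\ker L$. Since $\la Be_m,e_n\ra=0$, they satisfy
$I(v_\theta)=I(v'_\theta)=\chi$ and $\la Bv'_\theta,v_\theta\ra=0$. We
prescribe the angle $\theta$ of $z$ by means of a Lagrange multiplier
$\mu$, and consider the system
\begin{equation}\label{sys2}
N(r,c,z)+\mu Bv'_\theta=0\,,\qquad I(z)=\chi\,,\qquad
\la Bv'_\theta,z\ra=0\,,
\end{equation}
for $(z,c,\mu)\in X_1\times\R^2$. At $r=0$ it has the solution
$(v_\theta,c_*,0)$. Its linearization there is the isomorphism of Lemma
\ref{lem:iso} with $p=1$ and the basis $v_\theta,v'_\theta$. We apply the
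implicit function theorem at each $\theta$ in the compact interval
$[0,\pi]$ and glue the local solutions by uniqueness. This gives analytic
functions
\[
z(r,\theta)\,,\quad c(r,\theta)\,,\quad\mu(r,\theta)\,,\qquad
\text{with}\quad (z,c,\mu)(0,\theta)=(v_\theta,c_*,0)\,,
\]
on an open rectangle containing $\{0\}\times[0,\pi]$. For small $r$ they
are the only solution of \eqref{sys2} near $(v_\theta,c_*,0)$. Define the
analytic function
\[
E(r,\theta):=H\big(rz(r,\theta)\big)\,.
\]

\begin{lemma}\label{lem:E}
{\bf (The energy on the half-circle)}
For all sufficiently small $r$:
\begin{itemize}
\item[(i)] if $\theta\in[0,\pi]$ and $\pa_\theta E(r,\theta)=0$, then
$F\big(c(r,\theta),rz(r,\theta)\big)=0$;
\item[(ii)] $E(r,0)=E(r,\pi)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $r\ne0$. The first equation of \eqref{sys2} says that
$\nabla H(rz)=-r(cBz+\mu Bv'_\theta)$. Differentiating the second gives
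$\la Bz,\pa_\theta z\ra=0$. Hence
\[
\pa_\theta E=r\la\nabla H(rz),\pa_\theta z\ra
=-r^2\mu\,\la Bv'_\theta,\pa_\theta z\ra
=-r^2\mu\,\big(2\chi+O(r)\big)
\]
uniformly for $\theta\in[0,\pi]$, because
$\pa_\theta z(0,\theta)=v'_\theta$. So $\pa_\theta E=0$ forces $\mu=0$,
and then $F(c,rz)=0$.

(ii) The translation $\tau_{\pi/n}$ acts on $P_{ln}$ as $(-1)^l$, so it
preserves $X_n$ and sends $e_n$ to $-e_n$. Thus $z_1(r)$ and
$\tau_{\pi/n}z_1(r)$ both lie in $X_n$ and solve \eqref{sys1} with
$c=c_1(r)$. They are close to $v_0=e_n$ and to $v_\pi=-e_n$, respectively.
Both are orthogonal to $Bv'_0=-Bv'_\pi=Be_m\in P_m$, since $n$ does not
divide $m$. They therefore solve \eqref{sys2} with $\mu=0$, for $\theta=0$
and $\theta=\pi$ respectively. By uniqueness,
\[
z(r,0)=z_1(r)\,,\qquad z(r,\pi)=\tau_{\pi/n}z_1(r)\,,
\]
and (ii) follows from the translation invariance of $H$.
\end{proof}

\section{Resonant case}\label{sec:res}

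By Lemma \ref{lem:E} and Rolle's theorem, for each small $r$ some angle
$\theta\in(0,\pi)$ gives a Stokes wave. To choose these angles along a
curve we use the classical factorization of an analytic function of two
variables, see \cite[Sections 8.2--8.3]{BK}.

\medskip\noindent
{\bf Weierstrass--Puiseux theorem.}
{\it Let $f$ be holomorphic near $(0,\theta_0)\in\mathbb C^2$, and suppose
that $f(0,\cdot)$ has a zero of finite order $d\ge1$ at $\theta_0$. Then
there are an integer $q\ge1$ and holomorphic germs
$U,\vartheta_1,\dots,\vartheta_d$, with $U(0,\theta_0)\ne0$ and
$\vartheta_i(0)=\theta_0$, such that
\begin{equation}\label{Puiseux}
f(\e^q,\theta)=U(\e,\theta)\prod_{i=1}^d\big(\theta-\vartheta_i(\e)\big)\,.
\end{equation}
For given $q$, the list $\vartheta_1,\dots,\vartheta_d$ is unique up to
order.}

\begin{lemma}\label{lem:Rolle}
{\bf (Rolle's theorem with an analytic parameter)}
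Let $E$ be a real analytic function on an open rectangle containing
$\{0\}\times[0,\pi]$, with $E(r,0)=E(r,\pi)$ for small $r$. Then there are
an integer $q\ge1$ and a real analytic function $\vartheta$, defined near
$0$, such that
\[
\vartheta(0)\in(0,\pi)\qquad\text{and}\qquad
\pa_\theta E\big(\e^q,\vartheta(\e)\big)\equiv0\,.
\]
\end{lemma}

\begin{proof}
If $\pa_\theta E\equiv0$, take $q=1$ and $\vartheta\equiv\pi/2$. Otherwise
write $\pa_\theta E=r^lf(r,\theta)$, with $l\ge0$, $f$ analytic and
$f(0,\cdot)\not\equiv0$. The hypothesis gives
$\int_0^\pi f(r,\theta)\,d\theta=0$ for small $r\ne0$, and by continuity
also for $r=0$. Hence $f(0,\cdot)$ changes sign in $(0,\pi)$, and so it
has a zero $\theta_0\in(0,\pi)$ of odd order $d$. Factor $f$ as in
\eqref{Puiseux}. Since $f$ has real Taylor coefficients, conjugating the
Taylor coefficients of the $\vartheta_i$ leaves their list unchanged up to
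order. The non-real germs in the list thus come in pairs. As $d$ is odd,
some $\vartheta_i$ is real, and we take it as $\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
By Lemma \ref{lem:E} (ii), Lemma \ref{lem:Rolle} applies to the energy
$E$. Set
\[
c_2(\e):=c\big(\e^q,\vartheta(\e)\big)\,,\qquad
u_2(\e):=\e^q\,z\big(\e^q,\vartheta(\e)\big)\,.
\]
This is a branch by Lemma \ref{lem:E} (i), and $I(u_2(\e))=\chi\e^{2q}$ by
\eqref{sys2}. With $\theta_0:=\vartheta(0)\in(0,\pi)$ we have
\[
u_2(\e)=\e^q\big(\cos\theta_0\,e_n+\sin\theta_0\,e_m+O(\e)\big)\,,\qquad
\sin\theta_0\ne0\,.
\]
For small $\e\ne0$ the component of $u_2(\e)$ in $P_m$ is therefore
nonzero, and $u_2(\e)$ is not $2\pi/n$-periodic.
\end{proof}

Translations and reflections preserve $2\pi/n$-periodicity. Consequently
\begin{equation}\label{distinct}
u_1(\e)\text{ and }u_2(\e')\text{ are nonzero and geometrically distinct
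for all small }\e,\e'>0\,.
\end{equation}
By Lemma \ref{lem:L} (i), the hypothesis $\dim\ker L=4$ of Theorems
\ref{thm:speed} and \ref{thm:mom} means that $\#K=2$, so both branches
exist.

\subsection{Stokes waves of prescribed speed}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
If $c_1$ or $c_2$ is constant, then (i) holds. Otherwise, for $i=1,2$,
analyticity gives
\[
c_i(\e)-c_*=\delta_i\,\big(\e\,b_i(\e)\big)^{p_i}\,,
\]
with a sign $\delta_i=\pm1$, an integer $p_i\ge1$ and an analytic function
$b_i>0$. So, for every $c$ near $c_*$ with $\sign(c-c_*)=\delta_i$, the
equation $c_i(\e)=c$ has a small solution $\e>0$. This solution is an
analytic function of $|c-c_*|^{1/p_i}$ and tends to $0$ as $c\to c_*$. By
\eqref{distinct}, alternative (ii) holds if $\delta_1=\delta_2$, and
alternative (iii) holds if $\delta_1\ne\delta_2$.
\end{proof}

\subsection{Stokes waves of prescribed momentum}

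\begin{proof}[Proof of Theorem \ref{thm:mom}]
Take $\e=|a|^{1/2}$ on the first branch and $\e=|a|^{1/(2q)}$ on the
second. Both waves have momentum $\chi|a|=a$, and they are geometrically
distinct by \eqref{distinct}. Both solutions tend to $(c_*,0)$ as $a\to0$.
\end{proof}

These two proofs also establish the assertions of Remark \ref{rem:reg}.

\appendix
\section{Appendix: the Dirichlet--Neumann operator in finite depth}
\label{app}

For completeness we prove \eqref{DN} for $\tth<+\infty$, by the usual
flattening of the domain \cite{L,BMV}. Let $S:=\T\times(-\tth,0)$,
$D:=-i\pa_x$ and $\ell:=s+\frac12\ge4$. Let $\mathcal H^j$ be the space of
functions $\varphi$ on $S$ with $e^{\sigma|D|}\varphi\in H^j(S)$. Its norm
is equivalent to $\sum_\pm\|e^{\pm\sigma D}\varphi\|_{H^j(S)}$, and the
operators $e^{\pm\sigma D}$ are multiplicative on the dense subspace of
trigonometric polynomials in $x$. Hence $\mathcal H^j$, like $H^j(S)$, is
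an algebra for $j\ge2$.

The function $\rho:=(1+y/\tth)e^{y|D|}\eta\in\mathcal H^\ell$ depends
linearly and continuously on $\eta\in H^{\sigma,s}$. For small $\eta$, the
map $(x,y)\mapsto(x,y+\rho)$ is a diffeomorphism from $S$ onto the fluid
domain. The function $\varphi(x,y):=\Phi(x,y+\rho)$ is determined by
\[
\mathcal T(\eta)\varphi:=\big(\operatorname{div}(Q\nabla\varphi)\,,\
\varphi|_{y=0}\,,\ \varphi_y|_{y=-\tth}\big)=(0,\psi,0)\,,\qquad
Q:=\begin{pmatrix}1+\rho_y&-\rho_x\\[1mm]
-\rho_x&\dfrac{1+\rho_x^2}{1+\rho_y}\end{pmatrix},
\]
and $G(\eta)\psi$ is the trace at $y=0$ of the second component of
$Q\nabla\varphi$. The entries of $Q$ are analytic functions of $\eta$ with
values in the algebra $\mathcal H^{\ell-1}$. Thus
\[
\mathcal T(\eta):\mathcal H^\ell\to
\mathcal H^{\ell-2}\times H^{\sigma,s}\times H^{\sigma,s-1}
\]
is analytic in $\eta$. Moreover $\mathcal T(0)$ is an isomorphism. For
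$\sigma=0$ this is the classical solvability of the Poisson equation on a
flat strip, with Dirichlet data on the top and Neumann data on the bottom.
The case $\sigma>0$ follows because $\mathcal T(0)$ commutes with
$e^{\sigma|D|}$. By the Neumann series, $\mathcal T(\eta)^{-1}$ is
analytic near $\eta=0$. Since the trace is bounded from
$\mathcal H^{\ell-1}$ to $H^{\sigma,s-1}$, \eqref{DN} follows.

\end{document}
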